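\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\im{\mathrm{i}}
\def\e{\varepsilon}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\TT{\mathbb{T}}
\def\ZZ{\mathbb{Z}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\cG{\mathcal{G}}
\def\cL{\mathcal{L}}
\def\cO{\mathcal{O}}
\def\cR{\mathcal{R}}
\def\cs{\mathsf{c}}
\def\sn{\mathsf{s}}
\def\hb{\hat\beta}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Sharp long-wave thresholds on the $\beta$-plane]{Sharp Long-wave Stability Thresholds for Periodic Shear Flows on the $\beta$-Plane}
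\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the range of validity of the long-wave stability criterion for periodic shear flows of the two-dimensional Navier--Stokes equations on the $\beta$-plane. With $\e$ the wavenumber and $\nu$ the viscosity, Chen, Dai, Wang and Wang expanded the principal eigenvalue for $\e(1+\beta)\ll\nu$. We obtain an expansion with optimal remainder whenever $\e\ll\nu$ or $\e^2\ll\beta$, and from it an exact neutral curve, uniformly in the inviscid limit. We also prove that large $\beta$ stabilizes all wavenumbers at all viscosities. For the Kolmogorov flow the long-wave criterion holds for every $\nu$ and $\beta$. For general profiles, counterexamples in both directions show that our hypotheses are optimal up to constants. In particular, even for $\beta=0$, there is a smooth profile whose long waves are unstable for $\e\ll\nu$ and for $\e\gg\nu$, but stable for $\e=\nu$.
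\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the spectrum of the forced Navier--Stokes equations on the $\beta$-plane,
\begin{equation}\label{NS}
\partial_t\Omega+\mathbf v\cdot\nabla\Omega+\beta v_2=\nu\Delta\Omega+\nu U'''(y),
\qquad \nabla\cdot\mathbf v=0,\qquad \Omega=\partial_xv_2-\partial_yv_1,
\end{equation}
linearized at the steady shear flow $\mathbf v=(U(y),0)$. Here $\nu>0$ is the viscosity and $\beta\ge0$ is the Rossby parameter. The variable $y$ lies in $\TT=\RR/2\pi\ZZ$, and the profile $U$ is always real with zero mean. A vorticity perturbation $e^{\im\e x}\omega(t,y)$ of wavenumber $\e>0$ obeys $\partial_t\omega=\cL\omega$, where
\begin{equation}\label{L}
\cL=\cL_{\nu,\e,\beta}:=\nu\cD-\im\e\big(U-(U''-\beta)\cD^{-1}\big),\qquad \cD:=\partial_{yy}-\e^2,
\end{equation}
acts on $L^2(\TT)$ with domain $H^2(\TT)$. This operator has compact resolvent. Stability is decided by the sign of
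\[
\Sigma:=\max\{\Re\lambda:\lambda\in\sigma(\cL)\}.
\]

\subsection{Earlier work and comparison with the literature}

\subsection*{Long waves without rotation}
Meshalkin and Sinai \cite{MS} proved that the Kolmogorov flow $U=\cos y$ is unstable to long waves at small viscosity. For a general profile, Yudovich \cite{Y} formally derived the instability condition $\nu<\|\partial_y^{-1}U\|_{L^2}$. Colombo, Dolce, Montalto and Ventura \cite{CDMV} justified it for $\e\ll\nu$, and noted that their analysis leaves the spectrum for $\nu\lesssim\e\le1$ undetermined. Their method was extended to magnetohydrodynamics in \cite{FFMP}.

\subsection*{The role of rotation}
For $\beta>0$, the Kolmogorov flow was studied by formal asymptotics and numerics in \cite{FLV,MY}. Al-Jaboori and Wirosoetisno \cite{AW} proved that the global attractor is a single point when $\beta$ is large in terms of the forcing and the viscosity. The work closest to ours is that of Chen, Dai, Wang and Wang \cite{CDWW}. They introduced
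\[
b:=\frac{\beta}{\e\nu},\qquad G_U(b)^2:=\sum_{j\ne0}\frac{j^2|U_j|^2}{j^4+b^2},
\]
where $U_j$ are the Fourier coefficients of $U$. For $U\in C^3$, $\nu\le1$ and $\e(1+\beta)\ll\nu$, they proved that all eigenvalues but one are damped, and that the remaining one satisfies
\begin{equation}\label{old}
\Re\lambda^{(0)}=\frac{\e^2}{\nu}\Big[G_U(b)^2-\nu^2+\cO\Big(\theta\,\frac\e\nu(1+\beta)^3\Big)\Big],\qquad\theta:=\min\{1,b^{-1}\}.
\end{equation}

\subsection*{The question answered here}
Formula \eqref{old} suggests that long waves are unstable precisely when $\nu<G_U(b)$. However, at the transition $\beta\approx\e$ with $\nu$ small, its remainder is smaller than its main terms only if $\e\ll\nu^2$. One would like to know whether the criterion holds for all $\e\le\e_0(U)$, regardless of $\nu$ and $\beta$. We prove that it does for the Kolmogorov flow and that it does not in general, and we find the optimal hypotheses under which it holds for every profile.

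\subsection{Main results and strategy}

\subsection*{Notation}
All norms $\|\cdot\|_p$ refer to the probability measure $dy/2\pi$. We write $\av{u}$ for the mean of $u$, $u_j=\av{ue^{-\im jy}}$, and $\Pi_{\neq}u=u-\av u$. The pairing $(u,v)=\av{uv}$ is \emph{bilinear}. The spaces $L^2_0$ and $H^s_0$ consist of mean-zero elements. Implicit constants never depend on $\e,\nu,\beta$. We set
\begin{equation}\label{aj}
q_j:=j^2+\e^2,\qquad a_j:=-\nu q_j+\frac{\im\e\beta}{q_j},\qquad
\rho:=\Big(\nu^2+\frac{\beta^2}{\e^2}\Big)^{1/2}=\nu\sqrt{1+b^2}.
\end{equation}
The numbers $a_j$ are the eigenvalues of $\cL$ when $U=0$.

\begin{Theorem}\label{thm1}
Let $U\in H^2(\TT)$. There are $\delta_U,C_0>0$, depending only on $\|U\|_{H^2}$, such that the following hold for all $\nu>0$, $\beta\ge0$ and $0<\e\le1$ with
\begin{equation}\label{hyp}
\e\le\delta_U\,\rho .
\end{equation}
\begin{enumerate}[label=\emph{(\roman*)},leftmargin=*]
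\item \emph{(Spectrum)} The disk $|\lambda-a_0|<\rho/4$ contains exactly one eigenvalue $\lambda^{(0)}$ of $\cL$, and it is simple. All other eigenvalues lie in the disks $|\lambda-a_j|\le C_0\e$, $j\ge1$. If $\e\le\delta_U\nu$, these disks are disjoint, lie in $\{\Re\lambda\le-\nu/2\}$, and contain two eigenvalues each, counted with multiplicity.
\item \emph{(Principal eigenvalue)} With a constant depending only on $\|U\|_{H^2}$,
\begin{equation}\label{new}
\Re\lambda^{(0)}=\nu\e^2\Big[\frac{G_U(b)^2}{\nu^2}-1+\cO\Big(\frac{\e^2}{\rho^2}+\frac{\beta+\e^2}{\rho^4}\Big)\Big].
\end{equation}
\end{enumerate}
\end{Theorem}

\begin{Remark}
Condition \eqref{hyp} holds if $\e\le\delta_U\nu$, for any $\beta$, and also if $\e^2\le\delta_U\beta$, for any $\nu$. In the normalization of \eqref{old}, our remainder is $\cO(\theta^3\e/\nu+\theta^2\e^2)$. Since also $|a_j+\nu q_j|\le\e\beta$ for $j\ge1$, Theorem \ref{thm1} contains \cite[Theorem 1.1]{CDWW}. For $\beta=0$ and $\nu\le1$, it improves the error $\cO(\e^3/\nu^2)$ of \cite{CDMV} in the real part to $\cO(\e^4/\nu^3)$. Each of the three terms in the remainder of \eqref{new} is attained; see Remark \ref{rem:opt}.
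\end{Remark}

The second theorem gives an exact criterion, with no undecided margin around the threshold.

\begin{Theorem}\label{thm2}
Let $0\not\equiv U\in H^2(\TT)$. There are $\e_0>0$, $\delta\in(0,\delta_U]$ and a function
\begin{equation}\label{nustar}
\nu_*(\e,b)=G_U(b)\Big(1+\cO\big(\e\min\{1,b\}+\e^2\big)\Big),\qquad 0<\e\le\e_0,\quad b\ge0,
\end{equation}
with all constants depending only on $U$, for which the following hold.
\begin{enumerate}[label=\emph{(\roman*)},leftmargin=*]
\item \emph{(Neutral curve)} If $\e\le\e_0$ and $\e\le\delta\rho$, then $\Re\lambda^{(0)}$ has the sign of $\nu_*(\e,b)-\nu$. If $\e\le\e_0$ and $\e\le\delta\nu$, then so does $\Sigma$.
\item \emph{(Kolmogorov flow)} If $U=\cos y$, then $\Sigma$ has the sign of $\nu_*(\e,b)-\nu$ for all $\e\le\e_0$, all $\nu>0$ and all $\beta\ge0$.
\item \emph{(Strong rotation)} If $U\in C^3$, there is $\beta_0=\beta_0(\|U\|_{C^3})$ such that $\Sigma<-\nu\e^2/2$ for all $\beta\ge\beta_0$, all $\nu>0$ and all $\e>0$.
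\end{enumerate}
\end{Theorem}

As $b\to\infty$ we have $G_U(b)\sim\|U'\|_2/b$. Thus in the inviscid limit the neutral curve is, to leading order, $\beta=\e\|U'\|_2$. The last theorem shows that the hypotheses above cannot be removed.

\begin{Theorem}\label{thm3}
\leavevmode
\begin{enumerate}[label=\emph{(\roman*)},leftmargin=*]
\item \emph{(Stability where instability is predicted)} For every $B\ge1$ there are a smooth profile $U\not\equiv0$ and $c_0>0$ such that $\Sigma\le-c_0\e$ whenever
\[
\e\le c_0,\qquad B^{-1}\le\nu/\e\le B,\qquad 0\le\beta\le B\e^2 .
\]
\item \emph{(Instability where stability is predicted)} There are a smooth profile $U$ and $c_0>0$ such that $\Sigma\ge\e/2$ whenever $\max\{\e,\beta,\nu/\e\}\le c_0$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
(1) \emph{Optimality.} In (i), $\rho$ is comparable to $\e$ and $\nu/\nu_*\to0$ as $\e\to0$, yet the flow is stable. In (ii), take $\beta=c_0$ and $\nu=c_0\e$. Then $\nu/\nu_*\to\infty$, yet the flow is unstable. So the conditions $\e\le\delta\rho$, $\e\le\delta\nu$ and $\beta\ge\beta_0$ in Theorem \ref{thm2} are each optimal up to the value of the constant. Outside these ranges the answer depends on more than $G_U$, and we do not classify the profiles.

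(2) \emph{A gap in the unstable band.} Take $\beta=0$ and the profile of (i). For all small $\nu$ the flow is unstable at $\e=\delta\nu$ and stable at $\e=\nu$. By Remark \ref{rem:inv} it is unstable again at $\e=C\nu$, for a large constant $C$. Hence the set of unstable wavenumbers is disconnected, and the restriction $\e\ll\nu$ in \cite{CDMV} is necessary.
\end{Remark}

\subsection{Difficulties and new ideas}

\medskip\noindent(1) \emph{Rotation belongs to the unperturbed operator.} We use the splitting into zero and nonzero modes and the zero-mode cancellation of \cite{CDMV}. After the zero mode is rescaled, $\cL$ is a normal operator containing all of $\nu$ and $\beta$, plus a perturbation of norm $\cO(\e)$. The gap around $a_0$ is comparable to $\rho$, so the natural small parameter is $\e/\rho$.

\medskip\noindent(2) \emph{The growth rate carries an exact factor $\nu$.} When $\nu$ is tiny, no finite expansion of $\lambda^{(0)}$ with a remainder independent of $\nu$ can decide the sign of its real part. We add the eigenvalue equation to its complex conjugate. The inviscid terms cancel, leaving $\nu$ times a uniformly bounded holomorphic function of $\e/\rho$.

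\medskip\noindent(3) \emph{A cubic effect can reverse the negative viscosity.} Write $U=V'$. In suitable variables, the limit problem for $\e\approx\nu$ involves only $V$, $V^2$ and $V^3$. Yudovich's instability comes from $V^2$. A narrow spike makes $V^2$ negligible while $V^3$ is not, and the cubic term can be given the stabilizing sign.

\subsection{Outline}
Section \ref{sec:op} reduces $\cL$ and locates its spectrum. Section \ref{sec:exp} completes the proof of Theorem \ref{thm1}. Theorem \ref{thm2} is proved in Section \ref{sec:neutral}, and Theorem \ref{thm3} in Section \ref{sec:counter}.

\section{The Operators $\cA$ and $\cB$}\label{sec:op}

In this section and the next, $0<\e\le1$ and constants depend only on $\|U\|_{H^2}$. Given $\omega\in L^2$, put $\psi=\cD^{-1}\omega$. We use the coordinates
\[
(\psi_0,w):=(-\e^{-2}\omega_0,\ \Pi_{\neq}\omega)\in\CC\oplus L^2_0,
\]
and define
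\[
f:=U''+\e^2U,\qquad g:=\cD^{-1}U,\qquad \cR w:=\Pi_{\neq}\big(Uw-U''\cD^{-1}w\big).
\]
The functions $f,g$ are real, and $\cR$ commutes with complex conjugation.

\begin{Lemma}\label{lem:red}
In these coordinates $\cL=\cA+\e\cB$. Here $\cA$ multiplies $\psi_0$ by $a_0$ and $w_j$ by $a_j$, and
\[
\cB(\psi_0,w)=\big(-\im(g,w),\ \im f\psi_0-\im\cR w\big).
\]
The norms $\|f\|_2$ and $\|g\|_{H^2}$, and the norms of $\cR$ on $L^2_0$ and on $H^{-2}_0$, are bounded uniformly in $\e$. In particular $\|\cB\|\le C_0$.
\end{Lemma}

\begin{proof}
The multiplier $\nu\cD-\im\e\beta\cD^{-1}$ has symbol $a_j$. The rest of $\cL\omega$ is $-\im\e(U\omega-U''\psi)$. Since $\av{U\psi''-U''\psi}=0$,
\[
\av{U\omega-U''\psi}=-\e^2\av{U\psi}=-\e^2(g,w).
\]
Inserting $\omega=-\e^2\psi_0+w$ and $\psi=\psi_0+\cD^{-1}w$ also gives $\Pi_{\neq}(U\omega-U''\psi)=\cR w-f\psi_0$. These two identities yield the formula for $\cB$.

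Multiplication by $U$ is bounded on $L^2$. It is bounded on the algebra $H^2$, hence on $H^{-2}$. Finally, for mean-zero $w$,
\[
\|U''\cD^{-1}w\|_2\le\|U''\|_2\|\cD^{-1}w\|_\infty\lesssim\|w\|_2,\qquad
\|U''\cD^{-1}w\|_{H^{-2}}\lesssim\|U''\cD^{-1}w\|_1\lesssim\|w\|_{H^{-2}}.\qedhere
\]
\end{proof}

The eigenvalue problem therefore reads
\begin{equation}\label{sys}
(\lambda-a_0)\psi_0=-\im\e(g,w),\qquad(\lambda-\cA+\im\e\cR)w=\im\e f\psi_0 .
\end{equation}
Set $\cs:=\nu/\rho=(1+b^2)^{-1/2}$ and $\sn:=b\,\cs$, so that $\cs^2+\sn^2=1$. For $j\neq0$,
\begin{equation}\label{mj}
a_0-a_j=\rho\,m_j,\qquad m_j:=\cs j^2+\im\sn\frac{j^2}{q_j},\qquad\frac12\le|m_j|\le j^2 .
\end{equation}

\begin{Lemma}\label{lem:loc}
For $0\le\tau\le1$, the spectrum of $\cA+\tau\e\cB$ lies within distance $C_0\e$ of $\{a_j\}_{j\in\ZZ}$. Moreover, Theorem \ref{thm1}(i) holds if $\delta_U\le1/(8C_0)$.
\end{Lemma}

\begin{proof}
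Since $\cA$ is normal, the first claim follows from a Neumann series. Along a contour that avoids the spectrum for every $\tau$, the Riesz projection is norm-continuous in $\tau$, so its rank is constant \cite{Kato}. By \eqref{mj} and $C_0\e\le\rho/8$, the circle $|\lambda-a_0|=\rho/4$ is such a contour, and the rank is one. If $\e\le\delta_U\nu$, then $C_0\e\le\nu/8$, whereas $|a_j-a_l|\ge\nu$ for $|j|\ne|l|$. The same argument then applies around each $a_j=a_{-j}$, $j\ge1$, with rank two.
\end{proof}

\section{The Real Part of $\lambda^{(0)}$}\label{sec:exp}

We fix $\e$ and $b$, and regard $t=\e/\rho$ as the variable.

\begin{Proposition}\label{prop:Phi}
There is $t_0>0$ with the following property. For each $\e\in(0,1]$ and $b\ge0$ there is a holomorphic function $\Phi$ on $\{|t|<t_0\}$, real for real $t$, with $|\Phi|\lesssim1$, such that
\begin{equation}\label{exact}
\Re\lambda^{(0)}=\nu\big(t^2\Phi(t)-\e^2\big),\qquad t=\e/\rho,
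\end{equation}
whenever \eqref{hyp} holds with $\delta_U\le\min\{t_0/2,1/(8C_0)\}$. Furthermore,
\begin{equation}\label{Phi0}
\Phi(0)=\sum_{j\ne0}\frac{j^2-\e^2}{j^2+\e^2}\,\frac{j^2|U_j|^2}{|m_j|^2},\qquad|\Phi'(0)|\lesssim\sn .
\end{equation}
\end{Proposition}

\begin{proof}
(1) \emph{A scalar equation.} Let $M$ and $\overline M$ be the multipliers with symbols $m_j$ and $\overline{m_j}$. Their inverses have norm at most $2$ on every $H^s_0$. Choose $t_0$ so that $t_0\|\cR\|\le1/8$ on both $L^2_0$ and $H_0^{-2}$, and so that $32t_0^2\|f\|_2\|g\|_2<1$, for all $\e$.

For $|\zeta|\le1/8$ and $|t|<t_0$, the operator $\zeta+M+\im t\cR$ is inverted by a Neumann series. The inverse is holomorphic in $(\zeta,t)$ and has norm at most $4$ on both spaces. It maps $L^2_0$ into $H_0^2$, because $\cs>0$. By Rouch\'e's theorem, the equation
\begin{equation}\label{zeta}
\zeta=t^2\big(g,(\zeta+M+\im t\cR)^{-1}f\big)
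\end{equation}
has exactly one root $\zeta(t)$ in $|\zeta|<1/8$. The root is simple, hence holomorphic in $t$, and it is $\cO(|t|^2)$.

Write $T:=\zeta(t)+M+\im t\cR$. For $t=\e/\rho$, the choice $\lambda=a_0+\rho\zeta(t)$, $\psi_0=1$, $w=\im tT^{-1}f$ solves \eqref{sys}. Lemma \ref{lem:loc} then gives $\lambda^{(0)}=a_0+\rho\zeta(t)$.

(2) \emph{Extracting the factor $\nu$.} Put $\tilde\zeta(t):=\overline{\zeta(\bar t)}$ and $\tilde T:=\tilde\zeta+\overline M-\im t\cR$. The inverse of $\tilde T$ obeys the same bounds as that of $T$. Conjugating \eqref{zeta} gives $\tilde\zeta=t^2(g,\tilde T^{-1}f)$. The inviscid terms cancel in the sum
\[
T+\tilde T=\zeta+\tilde\zeta-2\cs\,\partial_{yy}.
\]
Since $T^{-1}+\tilde T^{-1}=\tilde T^{-1}(T+\tilde T)T^{-1}$, we get
\[
\zeta+\tilde\zeta=t^2(\zeta+\tilde\zeta)(g,\tilde T^{-1}T^{-1}f)-2\cs\,t^2(g,\tilde T^{-1}\partial_{yy}T^{-1}f).
\]
Hence $\zeta+\tilde\zeta=2\cs\,t^2\Phi(t)$, where
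\begin{equation}\label{Phi}
\Phi(t):=\frac{-(g,\tilde T^{-1}\partial_{yy}T^{-1}f)}{1-t^2(g,\tilde T^{-1}T^{-1}f)} .
\end{equation}
The denominator has modulus at least $1/2$. The numerator is uniformly bounded, because $\partial_{yy}T^{-1}f$ is bounded in $H^{-2}_0$, $\tilde T^{-1}$ is bounded on $H_0^{-2}$, and $g$ is bounded in $H^2$. For real $t$ we obtain $\Re\zeta=\cs\,t^2\Phi(t)$, so $\Phi(t)$ is real. As $\rho\,\cs=\nu$ and $\Re a_0=-\nu\e^2$, this proves \eqref{exact}.

(3) \emph{The first two coefficients.} Let $P$ be the real multiplier with symbol $j^2/|m_j|^2$. Then $\Phi(0)=(g,Pf)$, which is the sum in \eqref{Phi0}. Since $\zeta$ and $\tilde\zeta$ are $\cO(|t|^2)$,
\[
\Phi'(0)=\im(g,\overline M^{-1}\cR Pf)-\im(g,P\cR M^{-1}f).
\]
Let $N$ be the multiplier with symbol $\Im m_j/|m_j|^2$, which lies in $[0,4\sn]$. Since $\Phi'(0)$ is real, taking real parts gives
\begin{equation}\label{Phi1}
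\Phi'(0)=-(g,N\cR Pf)-(g,P\cR Nf).
\end{equation}
The operator $P:L^2_0\to H^{-2}_0$ is uniformly bounded, so both terms are $\cO(\sn)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Part (i) is Lemma \ref{lem:loc}. For (ii), note that
\begin{equation}\label{Gbounds}
\cs^{-2}G_U(b)^2=\sum_{j\ne0}\frac{j^2|U_j|^2}{\cs^2j^4+\sn^2}\in\big[\|\partial_y^{-1}U\|_2^2,\ \|U'\|_2^2\big].
\end{equation}
Each term of the sum in \eqref{Phi0} equals the corresponding term here times $1+\cO(\e^2)$, uniformly in $j$. Cauchy's estimates therefore give
\begin{equation}\label{Taylor}
\Phi(t)=\cs^{-2}G_U(b)^2+\cO(\e^2+\sn t+t^2),\qquad0\le t\le t_0/2 .
\end{equation}
Insert this into \eqref{exact}, and use $\cs\rho=\nu$ and $\sn t=\beta/\rho^2$. The result is \eqref{new}.
\end{proof}

\begin{Remark}[Optimality of the remainder]\label{rem:opt}
For a trigonometric polynomial $U$, the Taylor coefficients of $\Phi$ are finite sums, continuous up to $\e=0$ and $\cs=0$. At $\e=0$ we have $\cR f=0$.

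Take $U=\cos y$ and $b=0$. Then $\Phi(0)=\frac12\frac{1-\e^2}{1+\e^2}$ and $\Phi'(0)=0$. At $\e=0$, equation \eqref{zeta} is $2\zeta(1+\zeta)=t^2$, so that $\Phi''(0)=-1/2$. Thus the remainder in \eqref{new} is asymptotic to $-\e^2/\rho^2-\e^2/(4\rho^4)$ as $\e,t\to0$.

Next, at $\e=0$ and $\cs=0$, formula \eqref{Phi1} becomes
\[
\Phi'(0)=\big(\partial_y^{-2}U,\ UU''''-(U'')^2\big)=-3\av{U(U')^2}.
\]
This equals $-9/4$ for $U=\cos y+\cos2y$. So the term $\beta/\rho^4$ is attained for $\beta=\e\to0$, $\nu\to0$.
\end{Remark}

\section{The Neutral Curve}\label{sec:neutral}

\subsection{Proof of Theorem \ref{thm2}(i)}
For $\e\le1/2$, \eqref{mj} and \eqref{Phi0} give $\Phi(0)\ge\phi_*:=\frac35\|\partial_y^{-1}U\|_2^2>0$. By Cauchy's estimates we can choose $\delta\le\delta_U$, independent of $\e$ and $b$, such that
\[
|\Phi(t)-\Phi(0)|+t|\Phi'(t)|\le\phi_*/2\qquad\text{on }[0,\delta].
\]
Then $t^2\Phi(t)$ increases strictly on $[0,\delta]$, from $0$ to at least $\delta^2\phi_*/2$. Take $\e_0\le1/2$ with $\e_0^2<\delta^2\phi_*/2$. For $\e\le\e_0$, the equation $t^2\Phi(t)=\e^2$ has a unique root $t_*\in(0,\delta)$, and $t_*\lesssim\e$. Define
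\[
\nu_*(\e,b):=\cs\,\e/t_*=\cs\,\Phi(t_*)^{1/2}.
\]
Formulas \eqref{Gbounds} and \eqref{Taylor} give \eqref{nustar}. Since $\nu=\cs\,\e/t$, the numbers $t-t_*$ and $\nu_*-\nu$ have the same sign. By \eqref{exact}, this is the sign of $\Re\lambda^{(0)}$ when $t\le\delta$. If $\e\le\delta\nu$, all other eigenvalues have real part at most $-\nu/2$, so it is also the sign of $\Sigma$. \qed

\subsection{Proof of Theorem \ref{thm2}(ii)}
We use the classical energy--enstrophy identity for the Kolmogorov flow; see, e.g., \cite{TY}. For $U=\tau\cos y$ we have $U-U''\cD^{-1}=U(1+\cD^{-1})$. The multiplier $1+\cD^{-1}$ has symbol $\gamma_j=1-1/q_j$, with
\[
-\e^{-2}<\gamma_0<0,\qquad\gamma_j\ge\e^2/2\quad(j\ne0).
\]
Multiply $\cL\omega=\lambda\omega$ by $(1+\cD^{-1})\bar\omega$, and take the real part of the mean. This gives
\begin{equation}\label{EZ}
\sum_{j\in\ZZ}(\xi+\nu j^2)\gamma_j|\omega_j|^2=0,\qquad\xi:=\Re\lambda+\nu\e^2 .
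\end{equation}
If $-\nu<\xi<0$, every coefficient in this sum is positive. Hence that strip contains no eigenvalue, for any $\tau\in[0,1]$. By Lemma \ref{lem:loc}, the eigenvalues to its right stay in a bounded set. Their number is therefore independent of $\tau$, and it is one at $\tau=0$. So for $U=\cos y$ there is exactly one eigenvalue $\lambda$ with $\xi\ge0$, and $\Sigma=\Re\lambda$.

If $\e\le\delta\rho$, then $\lambda=\lambda^{(0)}$, by \eqref{exact} and $\Phi>0$. Part (i) then applies.

If $\e>\delta\rho$, then $t>\delta>t_*$, so $\nu<\nu_*$, and we must show that $\Re\lambda>0$. Suppose instead that $0\le\xi\le\nu\e^2$. Then \eqref{EZ} yields
\[
\tfrac12\nu\e^2\|w\|_2^2\le\xi|\gamma_0||\omega_0|^2\le\nu\e^4|\psi_0|^2 .
\]
We may thus normalize $\psi_0=1$, and then $\|w\|_2\le\sqrt2\,\e$. The first equation of \eqref{sys} gives $|\lambda-a_0|\lesssim\e^2$, so $|\lambda-a_1|\lesssim\rho+\e^2$. The Fourier mode $j=1$ of the second equation gives
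\[
\tfrac12\e(1-\e^2)=\e|f_1|\lesssim(\rho+\e)\|w\|_2\lesssim(1+\delta^{-1})\e^2 .
\]
This is impossible once $\e_0$ is small enough. \qed

\subsection{Proof of Theorem \ref{thm2}(iii)}
We use the weight from the Rayleigh--Kuo criterion \cite{Kuo}. Assume $\beta\ge2\|U''\|_\infty$ and put $h:=\beta/(\beta-U'')$. Then $h\ge2/3$ and $|h'|\le4\|U'''\|_\infty/\beta$. Multiply $\cL\omega=\lambda\omega$ by $h\bar\omega$ and take the mean. Both $\av{hU|\omega|^2}$ and $\av{h(\beta-U'')\bar\omega\cD^{-1}\omega}$ are real, so
\[
(\Re\lambda+\nu\e^2)\av{h|\omega|^2}+\nu\av{h|\omega'|^2}=-\nu\Re\av{h'\bar\omega\omega'}.
\]
Suppose that $\Re\lambda\ge-\nu\e^2/2$. Dividing by $\nu$, we find
\[
\tfrac12\e^2\|\omega\|_2^2+\|\omega'\|_2^2\le\mu\|\omega\|_2\|\omega'\|_2,\qquad\mu:=6\|U'''\|_\infty/\beta .
\]
It follows that $\e\le\mu$ and $\|\omega'\|_2\le\mu\|\omega\|_2$. Take $\beta_0$ so large that $\mu\le1/2$. By Poincar\'e's inequality, $\|w\|_2^2\le\frac14(|\omega_0|^2+\|w\|_2^2)$. Hence $\psi_0\neq0$ and $\|w\|_2\le\e^2|\psi_0|$, and \eqref{sys} gives $|\lambda-a_0|\le\|g\|_2$.

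Now $\rho\ge\beta/\e\ge\beta_0$. For large $\beta_0$, condition \eqref{hyp} holds and $|\lambda-a_0|<\rho/4$, so $\lambda=\lambda^{(0)}$. But then \eqref{exact} gives $\Re\lambda\le\nu\e^2(C\beta_0^{-2}-1)<-\nu\e^2/2$, a contradiction. \qed

\section{The Regime $\nu\lesssim\e$}\label{sec:counter}

Set $\nu=\kappa\e$, $\beta=\hb\e^2$ and $\lambda=\e z$. System \eqref{sys} becomes
\begin{equation}\label{scaled}
(z+\kappa\e^2-\im\hb)\psi_0=-\im(g,w),\qquad zw=\kappa\cD w-\im\beta\cD^{-1}w-\im\cR w+\im f\psi_0 .
\end{equation}
Letting $\e\to0$ with $\kappa,\hb$ fixed, and writing $\psi=\psi_0+\partial_y^{-2}w$, we arrive at the periodic problem
\begin{equation}\label{limit}
z\psi''=\kappa\psi''''-\im(U\psi''-U''\psi),\qquad(z-\im\hb)\av\psi=-\im\av{U\psi}.
\end{equation}

\subsection{The cubic effect}
The following lemma removes the derivatives of the profile from \eqref{limit}. It uses quasi-derivatives, a device from the theory of differential operators with distributional coefficients \cite{SS}.

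\begin{Lemma}\label{lem:cubic}
For each $B_1\ge1$ there are $\eta_0,C>0$ with the following property. Let $V=a\cos y+Z$ be smooth and real, with $a\ge0$ and $\eta:=\|V\|_3\le\eta_0$. Suppose that \eqref{limit}, with $U=V'$, $\kappa=1$ and $0\le\hb\le B_1$, has a solution $\psi\not\equiv0$ for some $z$ with $\Re z\ge0$. Then $|z|\le B_1+1$ and
\begin{equation}\label{cubic}
\Big|z-\im\hb+\frac{3a}{1+z}\av{V^3\cos y}\Big|\le C\big(a\eta^4+a\|V\|_2+\|Z\|_1+\|V\|_2^2\big).
\end{equation}
\end{Lemma}

\begin{proof}
(1) \emph{Quasi-derivatives.} The solution $\psi$ is smooth. Integrating \eqref{limit} once gives
\[
\psi'''=z\psi'+\im(V'\psi'-V''\psi)+p
\]
for a constant $p$. Define
\[
u:=\psi'+\im V\psi,\qquad v:=\psi''+\im V'\psi-2\im V\psi'+V^2\psi .
\]
Then $v'=z\psi'+p-2\im V\psi''+2VV'\psi+V^2\psi'$. When $\psi''$ and $\psi'$ are expressed through $u$ and $v$, the terms containing $V'$ cancel, and we obtain
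\begin{equation}\label{quasi}
\begin{aligned}
u'&=v+F_1,& F_1&:=3\im Vu+2V^2\psi,\\
v'&=z\psi'+p+F_2,\qquad& F_2&:=-2\im Vv+5V^2u-3\im V^3\psi .
\end{aligned}
\end{equation}
Consequently
\begin{equation}\label{ueq}
(z-\partial_{yy})u=\im zV\psi-p-F_1'-F_2,\qquad\av u=\im\av{V\psi}.
\end{equation}
After an integration by parts, the second equation of \eqref{limit} reads
\begin{equation}\label{mean}
(z-\im\hb)\av\psi=\im\av{Vu}+\av{V^2\psi}.
\end{equation}

(2) \emph{Bounds uniform in $z$.} In this step all constants are absolute. Put $\ell:=(1+|z|)^{1/2}$. The operator $\cG:=(z-\partial_{yy})^{-1}\Pi_{\neq}$ is convolution with $k(y)=\sum_{j\ne0}e^{\im jy}/(z+j^2)$. For $\Re z\ge0$,
\begin{equation}\label{kernel}
\ell^2\|k\|_1+\ell\|k\|_\infty+\ell\|k'\|_1+\|k'\|_\infty\lesssim1 .
\end{equation}
For $|z|\ge1$ this follows from $\Re\sqrt z\ge\sqrt{|z|/2}$ and the formula
\[
k(y)=\frac{\pi\cosh(\sqrt z(\pi-y))}{\sqrt z\sinh(\pi\sqrt z)}-\frac1z,\qquad0\le y\le2\pi .
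\]
For $|z|\le1$, the kernel differs from the piecewise quadratic kernel at $z=0$ by a series with coefficients $\cO(j^{-4})$, which again gives \eqref{kernel}.

Let $E:=\|u\|_3+\ell^{-1}\|v\|_{3/2}$ and $X:=E+\|\psi\|_\infty$. For $\eta\le1$, H\"older's inequality gives
\[
\|V\psi\|_3+\|F_1\|_{3/2}+\ell^{-1}\|F_2\|_1\lesssim\eta X .
\]
By \eqref{ueq}, $u=\im\av{V\psi}+\cG(\im zV\psi-F_1'-F_2)$. Use Young's inequality, \eqref{kernel}, and $\partial_{yy}\cG=z\cG-\Pi_{\neq}$ to get
\begin{align*}
\|u\|_3&\le(1+|z|\|k\|_1)\|V\psi\|_3+\|k'\|_\infty\|F_1\|_1+\|k\|_\infty\|F_2\|_1\lesssim\eta X,\\
\|u'\|_{3/2}&\le|z|\|k'\|_1\|V\psi\|_3+(2+|z|\|k\|_1)\|F_1\|_{3/2}+\|k'\|_\infty\|F_2\|_1\lesssim\ell\eta X .
\end{align*}
Since $v=u'-F_1$, we obtain $E\lesssim\eta X$. For small $\eta_0$ this implies $E\lesssim\eta\|\psi\|_\infty$, and hence
\[
\|\psi-\av\psi\|_\infty\lesssim\|u-\im V\psi\|_1\lesssim\eta\|\psi\|_\infty .
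\]
Thus $\av\psi\ne0$. Normalizing $\av\psi=1$, we have $\|\psi-1\|_\infty+E\lesssim\eta$. Now \eqref{mean} gives $|z-\im\hb|\lesssim\eta^2$, so $|z|\le B_1+1$.

(3) \emph{The leading term.} From here on, constants depend on $B_1$. Since $\ell\lesssim1$ and $p=-\av{F_2}$, system \eqref{quasi} bounds $u$ and $v$ in $W^{1,1}$, hence in $L^\infty$. It follows that
\[
\|zV\psi\|_1+\|F_1\|_1\lesssim\|V\|_2,\qquad\|F_2+3\im V^3\|_1\lesssim\|V\|_2+\eta^4 .
\]
Testing \eqref{ueq} against $\cos y$ gives
\[
(1+z)\av{u\cos y}=3\im\av{V^3\cos y}+\cO(\|V\|_2+\eta^4).
\]
On the other hand, \eqref{mean} gives $z-\im\hb=\im a\av{u\cos y}+\cO(\|Z\|_1+\|V\|_2^2)$. As $|1+z|\ge1$, these two relations prove \eqref{cubic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}(i)]
Fix $0\le\varphi\in C_c^\infty(-1,1)$ with $\int_\RR\varphi^3=2\pi$. Define a smooth periodic function by
\[
V_n(y):=n^{-1/2}\cos y+n\varphi(n^3y),\qquad|y|\le\pi .
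\]
The second term has $L^1$ norm $\cO(n^{-2})$, $L^2$ norm $\cO(n^{-1/2})$, and $L^3$ norm $1$. Hence $\|V_n\|_3\le2$, $\|V_n\|_2=\cO(n^{-1/2})$ and $\av{V_n^3\cos y}\to1$. We take $U:=h_0V_n'$, with $h_0>0$ small and $n$ large.

We first show that \eqref{limit} has no nonzero solution with $\Re z\ge0$ when $B^{-1}\le\kappa\le B$ and $0\le\hb\le B$. Dividing \eqref{limit} by $\kappa$ reduces the problem to $\kappa=1$, $\hb\le B^2$ and $V=hV_n$, where $h=h_0/\kappa\in[h_0/B,h_0B]$. Suppose a solution exists, and apply Lemma \ref{lem:cubic} with $B_1=B^2$ and $a=hn^{-1/2}$. Since $\Re(1+z)^{-1}\ge(B^2+2)^{-2}$, the real part of \eqref{cubic} gives
\[
0\le\sqrt n\,\Re z\le-\frac{3h^4}{(B^2+2)^2}+Ch^5+o(1)\qquad(n\to\infty),
\]
uniformly in $\kappa$ and $\hb$, with $C$ depending only on $B$. Choosing $h_0$ small, and then $n$ large, makes the right-hand side negative for all admissible $h$. This contradiction proves the claim, and $U$ is now fixed.

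If the theorem failed for this $U$, there would be $\e_m\to0$, admissible $(\kappa_m,\hb_m)$, and nonzero solutions of \eqref{scaled} with $\Re z_m>-1/m$. By Lemma \ref{lem:loc}, the sequence $z_m$ is bounded. Normalize $|\psi_0|+\|w\|_2=1$. Since $\kappa_m\ge B^{-1}$, \eqref{scaled} bounds $w$ in $H^2$. Along a subsequence the parameters converge, and $w$ converges strongly in $L^2$ and weakly in $H^2$. The limit is a nonzero solution of \eqref{limit} with $\Re z\ge0$, contrary to the claim.
\end{proof}

\subsection{Inviscid long waves}
The long-wave solutions of Rayleigh's equation used below are classical \cite{DH}. The condition $\av{(U-c)^{-2}}=0$ is the one responsible for hydrostatic instability \cite{R}. The persistence of unstable eigenvalues at small viscosity is also a known principle \cite{SF}. We prove the version needed here, in which several parameters degenerate at once.

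\begin{Lemma}\label{lem:inv}
Let $U\not\equiv0$ be smooth. Let $(\e_m,\beta_m,\kappa_m)\to0$ and $\hb_m=\beta_m/\e_m^2\to\hb\in[0,\infty]$. Suppose that $\Im c>0$ and that a periodic $\psi\not\equiv0$ satisfies
\begin{equation}\label{Ray}
(U-c)\psi''=U''\psi,\qquad(c+\hb)\av\psi=\av{U\psi},
\end{equation}
where the second condition means $\av\psi=0$ if $\hb=\infty$. Then $\cL_{\kappa_m\e_m,\e_m,\beta_m}$ has eigenvalues $\e_mz_m$ with $z_m\to-\im c$.
\end{Lemma}

\begin{proof}
For $\Re z>0$ we eliminate $\psi_0$ from \eqref{scaled}. This gives $w=S_m(z)K_m(z)w$ on $L^2_0$, where
\[
S_m:=(z-\kappa_m\cD+\im\Pi_{\neq}U)^{-1},\qquad
K_m:=\im\Pi_{\neq}(U''-\beta_m)\cD^{-1}+\frac{(g,\cdot)\,f}{z+\kappa_m\e_m^2-\im\hb_m},
\]
and $\cD,f,g$ are taken at $\e_m$.

The operator $\Pi_{\neq}U$ is self-adjoint on $L_0^2$, so $\|S_m\|\le1/\Re z$. For $w\in H^2_0$,
\[
S_m(z+\im\Pi_{\neq}U)w-w=\kappa_mS_m\cD w\to0 .
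\]
By density, $S_m\to S:=(z+\im\Pi_{\neq}U)^{-1}$ strongly. The compact operators $K_m$ converge in norm to a compact operator $K$. Therefore $J_m:=I-S_mK_m$ converges in norm to $J:=I-SK$. By Vitali's theorem, the convergence is locally uniform in $\Re z>0$.

The operator $J(z)$ is invertible for large $\Re z$. By the analytic Fredholm theorem, it fails to be invertible only at isolated points. One of them is $z_0=-\im c$: indeed \eqref{Ray} says that $J(z_0)\psi''=0$, and $\psi''\not\equiv0$ because $U''\not\equiv0$.

Take an arbitrarily small closed disk centered at $z_0$, with $J$ invertible on its boundary. Suppose that $J_m$ were invertible on the whole disk for infinitely many $m$. The maximum principle would then bound $J_m(z_0)^{-1}$ uniformly along these $m$, contradicting $J_m(z_0)\psi''\to0$. So for all large $m$, $J_m$ has a nontrivial kernel at some point of the disk.
\end{proof}

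\begin{Remark}\label{rem:inv}
For $\beta=0$ and any smooth $U\not\equiv0$, the pair $c=\im\|U\|_2$, $\psi=U-c$ solves \eqref{Ray}. Hence $\Sigma>0$ whenever $\e$ and $\nu/\e$ are small enough.
\end{Remark}

\begin{proof}[Proof of Theorem \ref{thm3}(ii)]
Let $U=\tanh(n\sin y)$. Since $U$ is odd, it has zero mean, and for $r>0$
\[
\av{(U-\im r)^{-2}}=\Big\langle\frac{U^2-r^2}{(U^2+r^2)^2}\Big\rangle\longrightarrow\frac{1-r^2}{(1+r^2)^2}\qquad(n\to\infty).
\]
Fix $n$ so large that this real quantity is positive at $r=1/2$ and negative at $r=2$. It then vanishes at some $r\in(1/2,2)$. For $c=\im r$, the functions
\[
U-c\qquad\text{and}\qquad(U-c)\int_0^y(U(y')-c)^{-2}\,dy'
\]
are linearly independent \emph{periodic} solutions of the first equation in \eqref{Ray}. For every $\hb\in[0,\infty]$, some nonzero combination of them satisfies the second.

If the theorem failed, there would be $(\e_m,\beta_m,\kappa_m)\to0$ with $\Sigma<\e_m/2$. Along a subsequence, $\hb_m$ converges in $[0,\infty]$. Lemma \ref{lem:inv} then produces eigenvalues $\e_mz_m$ with $z_m\to r>1/2$, a contradiction.
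\end{proof}

\end{document}
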